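# A necessary and sufficient condition for fields to generate a nonlocal vertex algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that every compatible set of fields on a vector space generates a nonlocal vertex algebra. He later extended this to quasi-compatible sets and $\phi$-coordinated quasi modules. We replace these hypotheses by an explicit weaker one, *formal compatibility*, and prove that it is necessary and sufficient in each of these settings. We also determine exactly which series occur as correlation functions of modules over nonlocal vertex algebras. The improvement is strict. We construct a graded nonlocal vertex algebra, with one generator and finite-dimensional weight spaces, in which a product of three vertex operators has an essential singularity. It is not a subquotient of any algebra generated by a quasi-compatible set.

## 1. Introduction

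### 1.1 Setting

We work over $\mathbb C$. A *nonlocal vertex algebra* is a vector space $V$ with a vector $\mathbf 1$ and a linear map $Y:V\to\operatorname{Hom}(V,V((z)))$ such that $Y(\mathbf 1,z)=\mathrm{id}$, $Y(v,z)\mathbf 1\in v+zV[[z]]$, and *weak associativity* holds: for all $u,v,w\in V$ there is $l\in\mathbb N$ with
$$(z_0+z_2)^lY(u,z_0+z_2)Y(v,z_2)w=(z_0+z_2)^lY(Y(u,z_0)v,z_2)w .$$
These are the weak axiomatic $G_1$-vertex algebras of [L1] and the field algebras of [BK].

Let $W$ be a vector space and $\mathcal E(W)=\operatorname{Hom}(W,W((x)))$ its space of fields. To treat the different versions of Li's theorem together, we fix two data.

* **Multipliers.** Let $M_0\ni1$ be a multiplicatively closed set of series $g\in\mathbb C[[x,y]]$ with $g(x,0)\neq0$ and $g(x,x)\ne0$. Put $M=\{(x-y)^kg:k\in\mathbb N,\ g\in M_0\}$. In the *ordinary case*, $M_0=\{1\}$. In the *quasi case*, $M_0$ consists of all such $g$; then every nonzero power series is a power of $y$ times an element of $M$.
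* **A coordinate.** Let $0\ne p(x)\in\mathbb C((x))$ and $\phi(x,z)=e^{zp(x)\,d/dx}x$. The choice $p=1$ gives $\phi=x+z$.

A sequence $(a_1,\dots,a_n)$ of fields is *$M$-compatible* if, for some $f\in M$,
$$\prod_{i<j}f(x_i,x_j)\;a_1(x_1)\cdots a_n(x_n)\in\operatorname{Hom}(W,W((x_1,\dots,x_n))).$$
A set is $M$-compatible if all finite sequences in it are. In the ordinary and quasi cases, these are Li's compatible and quasi-compatible sets. For an $M$-compatible pair, Li defines
$$Y^\phi(a,z)b=f(\phi(x,z),x)^{-1}\,\big(f(x_1,x)a(x_1)b(x)\big)\big|_{x_1=\phi(x,z)}=\sum_m a_mb\;z^{-m-1}\in\mathcal E(W)((z)).$$
A subspace of $\mathcal E(W)$ is *closed* if all its ordered pairs $(a,b)$ are $M$-compatible and it contains all $a_mb$.

An *$(M,\phi)$-module* over $V$ is a space $W$ with a linear map $Y_W:V\to\mathcal E(W)$ such that $Y_W\mathbf 1=1_W$, all pairs in the image are $M$-compatible, and
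$$Y_W(Y(u,z)v)=Y^\phi(Y_Wu,z)\,Y_Wv .$$
In the ordinary and quasi cases, these are the $\phi$-coordinated modules and $\phi$-coordinated quasi modules of [L3]. In the ordinary case with $\phi=x+z$, they are exactly the modules of [L1], by [LTW, Lemma 2.9].

### 1.2 Previous results

The main theorem of [L1] (Theorem 5.25) says that a compatible set generates a nonlocal vertex algebra with $W$ as a module. It is an analogue of a theorem of Borcherds [B, Theorem 7.9]. Li extended it to polynomial multipliers in [L2]. The strongest version known to me is the following.

> **Theorem** (Li [L3, Theorem 4.11]). Every quasi-compatible subset of $\mathcal E(W)$ lies in a smallest closed quasi-compatible subspace containing $1_W$. This subspace is a nonlocal vertex algebra under $Y^\phi$, and $W$ is a $\phi$-coordinated quasi module over it.

This is the construction used in later work such as [JKLT, K]. Meddour [Me] recently proved a reconstruction theorem of a different kind, which starts from two mutually local families of fields, a vacuum and a translation operator. All these results give sufficient conditions.

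In the converse direction, products of arbitrarily many vertex operators are known to be compatible if the exponent $l$ in weak associativity is independent of $v$ [L1, Proposition 4.11]. Qi [Q, Theorem 3.4] proves their rationality under the corresponding pole-order condition.

### 1.3 New results

For a set $I=\{i_1<\dots<i_n\}$ of positive integers put
$$K_I=\mathbb C((x_{i_1}))\cdots((x_{i_n})),\qquad L_I=\operatorname{Hom}\big(W,W((x_{i_1}))\cdots((x_{i_n}))\big).$$
Thus $L_\emptyset=\operatorname{End}W$, and $L_J\subset L_I$ for $J\subset I$. We use the subscript $n$ for $I=\{1,\dots,n\}$, and transport definitions to other $I$ by order-preserving renaming. Fractions are expanded in the field $K_I$.

Fix a basis $\mathcal B$ of $W$. A *scalar* is a family $q=(q_b)\in K_I^{\mathcal B}$. It acts on $L_I$ by $(qG)b=q_b\,Gb$. For $l:\mathcal B\to\mathbb N$, we write $x^l$ for the family $(x^{l(b)})$. The basis serves only to let pole orders at the origin depend on the vector.

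Put $x_{n+1}=0$ and
$$\pi=\prod_{i=1}^n(x_i-x_{i+1}).$$
Let $\mathcal O_n$ be the ring of scalars
$$\frac{P}{\prod_{1\le i,\ i+2\le j\le n}f_{ij}(x_i,x_j)},\qquad P\in\big(\mathbb C[[x_1,\dots,x_n]][x_1^{-1},\dots,x_{n-2}^{-1}]\big)^{\mathcal B},\quad f_{ij}\in M,\quad f_{i,i+2}\in M_0 .$$
These scalars have no poles along the *near diagonals* $x_i=x_{i+1}$ and $x_i=x_{i+2}$.

Put $\mathcal N_0=\operatorname{End}W$. For $n\geq 1$, let $\mathcal N_n\subset L_n$ consist of all series
$$\sum_{m\ge0}\pi^m\sum_{i=1}^n q_{m,i}\,H_{m,i}(x_1,\dots,\widehat{x_i},\dots,x_n),\qquad q_{m,i}\in\mathcal O_n,\quad H_{m,i}\in\mathcal N_{n-1}.\tag{1}$$
By induction, no $q_{m,i}H_{m,i}$ contains negative powers of $x_n$, so the sum converges $x_n$-adically. **No bound uniform in $m$ is imposed on the poles of the terms.**

**Definition.** A sequence $(a_1,\dots,a_n)$ of fields, $n\ge2$, is *formally compatible* if $D\,a_1(x_1)\cdots a_n(x_n)\in\mathcal N_n$ for some
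$$D=(x_{n-1}x_n)^l\prod_{\substack{1\le i<j\le n\\ j-i\le2}}f(x_i,x_j),\qquad f\in M,\quad l:\mathcal B\to\mathbb N.\tag{2}$$
A set is formally compatible if all sequences in it of length at least two are.

For pairs, this turns out to be $M$-compatibility. For triples in the ordinary case, it says that there is $k$ such that for each $w\in W$, and some $l$ depending on $w$,
$$(x_2x_3)^l\prod_{i<j}(x_i-x_j)^k\,a_1(x_1)a_2(x_2)a_3(x_3)w=\sum_{m\ge0}\pi^mP_m,\qquad P_m\in W[[x_1,x_2,x_3]][x_1^{-1}].$$
Li's condition is that one term suffices. See the end of §3.

**Theorem A.** *For $S\subset\mathcal E(W)$ the following are equivalent.*

1. *$S$ is formally compatible.*
2. *$S\cup\{1_W\}$ lies in a closed subspace $V$ such that $(V,Y^\phi,1_W)$ is a nonlocal vertex algebra.*
3. *$S$ lies in the image of $Y_W$ for some $(M,\phi)$-module structure on $W$ over some nonlocal vertex algebra.*

*When they hold, the smallest $V$ in condition 2 is*
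$$\langle S\rangle=\operatorname{span}\{a^{(1)}_{m_1}\cdots a^{(r)}_{m_r}1_W: r\ge0,\ a^{(i)}\in S,\ m_i\in\mathbb Z\},$$
*and $W$ is a faithful $(M,\phi)$-module over it. Every $M$-compatible set is formally compatible.*

Thus the hypothesis cannot be weakened further. Every nonlocal vertex algebra arises from Theorem A, by letting it act on itself. Since condition 1 does not involve $\phi$, a set that generates a nonlocal vertex algebra for one $\phi$ does so for all $\phi$.

The next result shows that all the freedom in (1) occurs. Let $\mathcal N_n^{\mathbb C}\subset K_n$ denote $\mathcal N_n$ for $W=\mathbb C$.

**Theorem B.** *Let $n\ge2$. A series $G\in K_n$ is a matrix coefficient*
$$\langle w^*,Y_W(v_1,x_1)\cdots Y_W(v_n,x_n)w\rangle$$
*of some $(M,\phi)$-module over some nonlocal vertex algebra if and only if $DG\in\mathcal N_n^{\mathbb C}$ for some $D$ as in (2).*

Finally, Theorem A produces algebras that the earlier generation theorems cannot produce.

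**Theorem C.** *In the ordinary case with $\phi=x+z$, there is a formally compatible set $\{a\}$ such that $V=\langle a\rangle$ has the following properties.*

* **(a)** *$V=\bigoplus_{d\ge0}V_{(d)}$ is graded, with $\dim V_{(d)}<\infty$ and $V_{(0)}=\mathbb C\mathbf 1$.*
* **(b)** *For some $0\ne e\in V$,*
$$Y(a,z_1)Y(a,z_2)Y(a,z_3)a=\exp\!\Big(\frac{(z_1-z_2)(z_2-z_3)z_3}{z_1^3}\Big)\,e .$$
* **(c)** *$V$ is not a quotient of a subalgebra of any algebra generated by a quasi-compatible set, on any vector space and for any $\phi$.*

In particular, the uniformity assumption in [L1, Proposition 4.11] cannot be dropped, and $V$ is not a meromorphic open-string vertex algebra in the sense of [H]. Qi [Q] remarks that rationality of longer products requires extra conditions. I know of no earlier example showing this.

To prove Theorem A, we describe products of vertex operators by local conditions (§2). The main step is to solve these conditions explicitly, by a form of Newton interpolation along the hyperplanes $x_i=x_{i+1}$ (§3).

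## 2. Admissible series

### 2.1 Expansion at a gap

A *gap* of $I$ is a pair $i<j$ of consecutive elements, and we label it by $i$. A *triple* consists of three consecutive elements. Put $\delta_r=p(x_r)\,\partial/\partial x_r$.

A series $G\in L_I$ is *regular* at the gap $(i,j)$ if its values lie in the subspace obtained by replacing $((x_i))((x_j))$ with $((x_i,x_j))$. We use the same terminology for scalars. Regularity is preserved by sums, by each $\delta_r$, and by multiplication with regular scalars. For regular $G$ put
$$\rho_iG=G|_{x_i=x_j}\in L_{I\setminus i},\qquad \varepsilon_i^zG=\rho_i\,e^{z\delta_i}G\in L_{I\setminus i}[[z]].$$
The second operation is the substitution $x_i=\phi(x_j,z)$. Both operations are multiplicative. If $n=\max I$ and $G$ has no negative powers of $x_n$, we also put $\rho_nG=G|_{x_n=0}$.

For $f=(x-y)^kg\in M$, the series $\varepsilon_i^zf(x_i,x_j)$ is $z^k$ times a unit of $\mathbb C((x_j))[[z]]$, whose constant term is $p(x_j)^kg(x_j,x_j)$. Call $G$ *meromorphic* at $(i,j)$ if $f(x_i,x_j)G$ is regular there for some $f\in M$. In that case set
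$$\varepsilon_i^zG=\big(\varepsilon_i^zf(x_i,x_j)\big)^{-1}\varepsilon_i^z\big(f(x_i,x_j)G\big)\in L_{I\setminus i}((z)).$$
This is independent of $f$ and is again multiplicative. We record four elementary facts.

**(F1)** If $r<s$, $(r,s)\ne(i,j)$ and $f\in M$, then $1/f(x_r,x_s)$ is regular at $(i,j)$, because it lies in $\mathbb C((x_r))((x_s))$.

**(F2)** If $G$ is regular at $(i,j)$ and $\rho_iG=0$, then $G/(x_i-x_j)$ is regular there. Repeated application gives the following: if $(x_i-x_j)^kg(x_i,x_j)G$ is regular and $\varepsilon_i^zG$ has no negative powers of $z$, then $g(x_i,x_j)G$ is regular.

**(F3)** If $G$ is regular at two disjoint gaps, its values lie in the space in which both replacements are made. Hence its expansion at either gap has coefficients regular at the other, and the two expansions commute. By clearing denominators, they also commute when $G$ is only meromorphic at both gaps. Likewise, at any gap not involving the last variable, taking a coefficient in the last variable preserves regularity and commutes with expansion.

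**(F4)** Each $\delta_r$ preserves meromorphy at $(i,j)$, and
$$\varepsilon_i^z\delta_i=\partial_z\varepsilon_i^z,\qquad \varepsilon_i^z\delta_j=(\delta_j-\partial_z)\varepsilon_i^z,\qquad\varepsilon_i^z\delta_r=\delta_r\varepsilon_i^z\quad(r\ne i,j).$$
For regular series this follows from $\delta_j\rho_i=\rho_i(\delta_i+\delta_j)$. The general case follows by the Leibniz rule.

### 2.2 Admissible and tame series

For a vector space $U$ put $U\langle z_1,z_2\rangle=U((z_1,z_2))[(z_1-z_2)^{-1}]$. There are injective expansion maps
$$\iota_1:U\langle z_1,z_2\rangle\to U((z_1))((z_2)),\qquad \iota_2:U\langle z_1,z_2\rangle\to U((z_2))((z_0)),$$
where $\iota_2$ substitutes $z_1=z_2+z_0$. The following lemma is standard; compare the proof of [L1, Lemma 4.9].

**Lemma 1.** *Let $A\in U((z_1))((z_2))$ and $B\in U((z_2))((z_0))$. There is $E\in U\langle z_1,z_2\rangle$ with $A=\iota_1E$ and $B=\iota_2E$ if and only if, for some $l$,*
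$$(z_0+z_2)^lA(z_0+z_2,z_2)=(z_0+z_2)^lB.\tag{3}$$
*If, in addition, $A$ has no negative powers of $z_2$ and $B$ has none of $z_0$, then $z_1^lE\in U[[z_1,z_2]]$.*

*Proof.* Given $E$, choose $l$ with $z_1^lE\in U[[z_1,z_2]][z_2^{-1},(z_1-z_2)^{-1}]$. Then (3) holds.

Conversely, the common value $C(z_0,z_2)$ in (3) lies in
$$U((z_0))((z_2))\cap U((z_2))((z_0))=U((z_0,z_2)).$$
Take $E=z_1^{-l}C(z_1-z_2,z_2)$. Under the additional assumption, $C$ is a power series. ∎

We define *admissible* elements of $L_I$ by induction on $|I|$. For $|I|\le1$, every element is admissible. In general, $G$ is admissible if the following hold.

* **(A1)** At every gap $i$, the series $G$ is meromorphic and all coefficients of $\varepsilon_i^zG$ are admissible.
* **(A2)** For every triple $i<j<k$ there is $E_i(G)\in L_{I\setminus\{i,j\}}\langle z_1,z_2\rangle$ with
$$\varepsilon_i^{z_1}\varepsilon_j^{z_2}G=\iota_1E_i(G),\qquad\varepsilon_j^{z_2}\varepsilon_i^{z_0}G=\iota_2E_i(G).$$

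An admissible $G$ is *tame* if also:

* **(T1)** $G$ is regular at every gap;
* **(T2)** every $E_i(G)$ is a power series in $z_1,z_2$;
* **(T3)** $G$ has no negative powers of its last two variables (of its only variable, if $|I|=1$).

Let $\mathcal Q_n$ be the ring of scalars $P/\prod_{r<s}f(x_r,x_s)$ with $P\in\mathbb C((x_1,\dots,x_n))^{\mathcal B}$ and $f\in M$. It contains $\mathcal O_n$.

**Lemma 2.**

* **(a)** *The admissible elements of $L_n$ form a $\mathcal Q_n$-module containing $\operatorname{Hom}(W,W((x_1,\dots,x_n)))$. The tame elements form an $\mathcal O_n$-module.*
* **(b)** *Each $\delta_r$ preserves admissibility.*
* **(c)** *The inclusion $L_{I\setminus r}\subset L_I$ preserves admissibility and tameness.*
* **(d)** *The coefficients of an admissible series with respect to its last variable are admissible.*

*Proof.* Each part uses induction on the number of variables.

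(a) Sums are handled by choosing a common multiplier. Let $P$ lie in $\operatorname{Hom}(W,W((x_1,\dots,x_n)))$ or in $\mathbb C((x_1,\dots,x_n))^{\mathcal B}$. It is regular at all gaps, and its expansion coefficients are of the same kind. It satisfies (A2) with
$$E_i(P)=\big(e^{z_1\delta_i+z_2\delta_j}P\big)\big|_{x_i=x_j=x_k}.$$

Now consider a denominator $h=f(x_r,x_s)$. The series $\varepsilon_i^zh$ is a unit of $\mathcal Q_{I\setminus i}((z))$. This was noted above for $(r,s)=(i,j)$; otherwise its constant term is again a denominator.

Similarly, $E_i(h)$ is a unit of $\mathcal Q_{I\setminus\{i,j\}}\langle z_1,z_2\rangle$. If $r,s$ do not both belong to $\{i,j,k\}$, its constant term is a denominator. If they do, a factor $g\in M_0$ has invertible constant term $g(x_k,x_k)$. The factors $x_i-x_j$, $x_j-x_k$, $x_i-x_k$ give respectively
$$z_1-z_2,\qquad z_2,\qquad z_1,\tag{4}$$
each times a power series with constant term $p(x_k)$.

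Therefore every $q\in\mathcal Q_I$ is meromorphic at each gap, has expansion coefficients in $\mathcal Q_{I\setminus i}$, and satisfies (A2). The first assertion follows from
$$\varepsilon_i(qG)=\varepsilon_i(q)\,\varepsilon_i(G),\qquad E_i(qG)=E_i(q)E_i(G).$$

An element of $\mathcal O_n$ satisfies (T1) by (F1). It satisfies (T2) because none of the factors in (4) occurs in its denominator. It satisfies (T3) because $1/f(x_r,x_s)\in\mathbb C((x_r))[[x_s]]$ and $r\le n-2$. All three properties are preserved by products.

(b) Condition (A1) follows from (F4). By (F4) again, (A2) holds for $\delta_rG$ with $E_i(\delta_rG)$ obtained from $E_i(G)$ by applying
$$\partial_{z_1},\qquad\partial_{z_2},\qquad\delta_k-\partial_{z_1}-\partial_{z_2},\qquad\delta_r,$$
according as $r=i$, $r=j$, $r=k$, or $r\notin\{i,j,k\}$.

(c) Let $H\in L_{I\setminus r}$ be admissible. At gaps and triples not containing $r$, use the conditions on $H$ and induction.

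At a gap $(i,j)$ containing $r$, the series $H$ is regular. If $r=i$, its expansion is $H$. If $r=j$, its expansion is $e^{z\delta_i}H$ with $x_i$ renamed $x_j$, and (b) applies.

For a triple $i<j<k$ containing $r$, let $X(z)$ be the expansion of $H$ at the gap formed by the other two indices, with the surviving variable named $x_k$. By (F4), condition (A2) holds with
$$E_i(H)=X(z_2),\qquad X(z_1),\qquad e^{z_2\delta_k}X(z_1-z_2)$$
for $r=i,j,k$ respectively. If $H$ is tame, then $X$ is a power series, so (T1) and (T2) hold in $L_I$. Condition (T3) is immediate.

(d) This follows from the last sentence of (F3). ∎

**Lemma 3.** *For $n\ge2$, a series $G\in L_n$ is admissible if and only if $DG$ is tame for some $D$ as in (2).*

*Proof.* Such a $D$ is a unit of $\mathcal Q_n$, which proves "if".

Let $G$ be admissible. Choose $k$ so that all $(z_1z_2(z_1-z_2))^kE_i(G)$ are power series. Choose $f\in M$, divisible by $(x-y)^k$, so that $f(x_i,x_{i+1})G$ is regular at $i$ for every $i<n$. By (4), the series $\prod_{1\le j-i\le2}f(x_i,x_j)\,G$ satisfies (T1) and (T2).

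By regularity at the last gap, its value on each basis vector has exponents of $x_{n-1}$ and $x_n$ bounded below. A suitable $l$ therefore gives (T3). ∎

## 3. The normal form of tame series

In this section we prove that $\mathcal N_n$ is exactly the space of tame series. Put $I=\{1,\dots,n\}$ and $\Delta=\prod_{i<n}(x_i-x_{i+1})$, so that $\pi=\Delta x_n$.

**Lemma 4 (limits).** *Suppose that for every $N$ we can write $G=G_N+\Delta^NR_N$, with $G_N$ tame and $R_N$ regular at every gap. Then $G$ is admissible and satisfies (T1) and (T2). In particular, if all $F_m$ are tame, then $\sum_{m\geq0}\pi^mF_m$ is tame.*

*Proof.* The series $G$ is regular at every gap, and $\varepsilon_i^zG\equiv\varepsilon_i^zG_N\pmod{z^N}$. This proves (T1) and (A1).

For a triple, let $A$ and $B$ be the two iterated expansions of $G$ in (A2). Then
$$A\equiv E_i(G_N)(z_1,z_2)\pmod{z_2^N},\qquad B\equiv E_i(G_N)(z_2+z_0,z_2)\pmod{z_0^N}.$$
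Since $N$ is arbitrary, $A$ and $B$ are power series. Moreover, $A(z_2+z_0,z_2)-B$ has no terms of total degree less than $N$, for every $N$. It therefore vanishes. This proves (A2) and (T2), with $E_i(G)=A$.

For the last assertion take
$$G_N=\sum_{m<N}\pi^mF_m,\qquad R_N=x_n^N\sum_{m\ge N}\pi^{m-N}F_m .$$
Only finitely many terms contribute to each power of $x_n$, so $R_N$ is regular at the gaps $i\le n-2$. It has no negative powers of $x_{n-1}$ or $x_n$, so it is regular at the last gap. The same observation gives (T3) for $G$. ∎

The restriction of a tame series to $x_i=x_{i+1}$ need not be tame. The key point is that its new poles can be cleared by factors that are invertible in $\mathcal O_n$.

**Lemma 5 (restriction).** *Let $G\in L_n$ be tame and $1\le i\le n$. There is a unit $d$ of $\mathcal O_n$ such that $\rho_i(dG)\in L_{I\setminus i}$ is tame.*

*Proof.* The series $H=\rho_iG$ is admissible, by (A1) if $i<n$ and by Lemma 2(d) if $i=n$. We take $d=d_1d_2d_3$, where
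$$\begin{aligned}
d_1&=g(x_{i-1},x_{i+1})\,g(x_i,x_{i+2}),\\
d_2&=\big((x_{i-2}-x_{i+1})(x_{i-1}-x_{i+2})(x_i-x_{i+3})\big)^k,\\
d_3&=(x_1\cdots x_{n-2})^l .
\end{aligned}$$
Factors with an index outside $I$ are omitted. The data $g\in M_0$, $k\in\mathbb N$ and $l:\mathcal B\to\mathbb N$ are chosen below.

Any such $d$ is a unit of $\mathcal O_n$. Each $\rho_i(d_\nu)$ is a family of power series, so multiplying by it preserves admissibility and destroys none of (T1)–(T3).

By (F3), $H$ already satisfies (T1) and (T2) at all gaps and triples of $I\setminus i$ that do not contain $i+1$.

*Condition (T1).* The remaining gaps, when present, are $(i-1,i+1)$ and $(i+1,i+2)$. The expansions of $H$ there are $E_{i-1}(G)(z,0)$ and $E_i(G)(z,z)$, which are power series. By (F2), there is $g\in M_0$ such that $\rho_i(d_1)H$ is regular at both gaps.

*Condition (T2).* The remaining triples, when present, are
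$$(i-2,i-1,i+1),\qquad(i-1,i+1,i+2),\qquad(i+1,i+2,i+3).$$
Since $\rho_i(d_1)H$ satisfies (T1), Lemma 1 shows that its series $E$ at such a triple becomes a power series after multiplication by a power of $z_1$. By (4), this is achieved by multiplying by a power of the difference of the two outer variables. These differences are exactly the factors of $\rho_i(d_2)$. Hence any large $k$ gives (T2).

*Condition (T3).* Each variable indexed by $I\setminus i$ either divides $\rho_i(x_1\cdots x_{n-2})$, or arises only from $x_{n-1}$ and $x_n$. A variable of the second kind has no negative powers in $H$, because $G$ is tame. By (T1), the exponents of the last two variables in $\rho_i(d_1d_2)Hb$ are bounded below for each $b\in\mathcal B$. A large $l(b)$ therefore gives (T3). ∎

**Lemma 6 (division).** *If $G\in L_n$ is tame and $\rho_iG=0$ for $1\le i\le n$, then $G/\pi$ is tame.*

*Proof.* The case $n=1$ is clear, so let $n\geq2$. The quotient is admissible by Lemma 2(a). It is regular at each gap by (F1) and (F2).

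For a triple $(i,i+1,i+2)$, the hypotheses give $E_i(G)(z_1,0)=0$ and $E_i(G)(z_2,z_2)=0$. Thus the power series $E_i(G)$ is divisible by $z_2(z_1-z_2)$. Since $E_i(\pi)$ is $z_2(z_1-z_2)$ times an invertible power series, (T2) follows.

Finally, each $Gw$ is a power series in $x_{n-1},x_n$ that vanishes at $x_n=0$ and at $x_{n-1}=x_n$. It is therefore divisible by $(x_{n-1}-x_n)x_n$. The inverses of the other factors of $\pi$ contain no negative powers of $x_{n-1}$ or $x_n$. This proves (T3). ∎

**Proposition 7.** *A series in $L_n$ is tame if and only if it belongs to $\mathcal N_n$.*

*Proof.* We use induction on $n$; the case $n=0$ is trivial. Every series (1) is tame, by Lemma 2(a),(c) and Lemma 4.

For the converse, let $F$ be tame and suppose that $\rho_jF=0$ for all $j>i$. Choose $d$ by Lemma 5 and put
$$H=\rho_i(dF),\qquad F'=F-d^{-1}H .$$
By Lemma 2(a),(c), the series $F'$ is tame. We claim that $\rho_jF'=0$ for all $j\ge i$.

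For $j=i$ this is immediate. For $j>i$ it suffices to show that $\rho_jH=0$. We know that $dF$ is tame and $\rho_j(dF)=0$.

* If $j>i+1$, the two restrictions commute by (F3).
* If $j=i+1<n$, then $\rho_jH=E_i(dF)(0,0)$. This vanishes because $E_i(dF)(z_1,0)=\varepsilon_i^{z_1}\rho_j(dF)=0$.
* If $j=i+1=n$, then $\rho_jH=(dF)|_{x_{n-1}=x_n=0}=0$, using (T3).

This proves the claim.

Starting from a tame $G$, apply this step for $i=n,n-1,\dots,1$. The remainder is tame and is killed by every $\rho_i$. Lemma 6 now gives
$$G=\sum_{i=1}^nq_iH_i+\pi G^{(1)},$$
where $q_i\in\mathcal O_n$, and $H_i\in L_{I\setminus i}$ and $G^{(1)}\in L_n$ are tame. By induction, each $H_i$ belongs to $\mathcal N_{n-1}$ in its variables.

Repeat the procedure with $G^{(1)}$, and so on. After $N$ steps the remainder is $\pi^NG^{(N)}$ with $G^{(N)}$ tame, so it contains only powers $x_n^m$ with $m\ge N$. Hence $G$ has the form (1). ∎

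Lemma 3 and Proposition 7 together give the following.

**Corollary 8.** *A sequence $(a_1,\dots,a_n)$ is formally compatible if and only if $a_1(x_1)\cdots a_n(x_n)$ is admissible.*

In particular, formal compatibility does not depend on $\mathcal B$.

Proposition 7 also gives $\mathcal N_n=\operatorname{Hom}(W,W[[x_1,\dots,x_n]])$ for $n\le2$. In the ordinary case it gives
$$\mathcal N_3=\Big\{\sum_{m\ge0}\pi^mP_m:\ P_m\in\operatorname{Hom}\big(W,W[[x_1,x_2,x_3]][x_1^{-1}]\big)\Big\}.\tag{5}$$
Here the inclusion $\subset$ follows from (1). The reverse inclusion follows from Lemma 4, since each $P_m$ is tame. This justifies the descriptions of pairs and triples in §1.3.

## 4. Proof of Theorem A

If $(a_i,a_{i+1})$ is $M$-compatible, then $\Pi=a_1(x_1)\cdots a_n(x_n)$ is meromorphic at the gap $i$, and
$$\varepsilon_i^z\Pi=a_1(x_1)\cdots a_{i-1}(x_{i-1})\,\big(Y^\phi(a_i,z)a_{i+1}\big)(x_{i+1})\,a_{i+2}(x_{i+2})\cdots a_n(x_n).\tag{6}$$
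For $n=2$ this is the definition of $Y^\phi$. In general, apply that case to each coefficient of $a_{i+2}(x_{i+2})\cdots a_n(x_n)w$, and then apply the linear map $a_1(x_1)\cdots a_{i-1}(x_{i-1})$ coefficientwise.

**2 ⇔ 3.** In condition 2, the inclusion $V\subset\mathcal E(W)$ is a faithful module structure. In condition 3, the image of $Y_W$ is closed and inherits the axioms of a nonlocal vertex algebra.

**2 ⇒ 1.** We show by induction on $n$ that every product $\Pi$ of $n$ elements of $V$ is admissible. Condition (A1) follows from (6).

By (6), the two iterated expansions at a triple of consecutive factors $a,b,c$ are obtained by replacing these factors with
$$Y^\phi(a,z_1)Y^\phi(b,z_2)c\qquad\text{and}\qquad Y^\phi(Y^\phi(a,z_0)b,z_2)c.\tag{7}$$
By weak associativity and Lemma 1, these are the two expansions of one element of $V\langle z_1,z_2\rangle$. Inserting that element in the product proves (A2). Now apply Corollary 8.

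**1 ⇒ 2.** Call a set of fields *good* if all products of its elements are admissible. By Corollary 8, $S$ is good. Pairs in a good set are $M$-compatible, by (A1).

A good set $T$ remains good under each of the following operations:

* adjoining $1_W$, by Lemma 2(c);
* taking the linear span, by Lemma 2(a);
* adjoining all $a_mb$ with $a,b\in T$ and $m\in\mathbb Z$.

For the last operation, (6) shows that every new product is obtained from a product of elements of $T$ by repeatedly taking expansion coefficients. These are admissible by (A1).

Iterate the three operations and take the union. The result is a good closed subspace $V$ containing $S$ and $1_W$.

For $a,b,c\in V$, condition (A2) for $a(x_1)b(x_2)c(x_3)$ says that the two series (7) are expansions of a common element. By Lemma 1, this is weak associativity. The remaining axioms follow from $Y^\phi(1_W,z)a=a$ and $Y^\phi(a,z)1_W=e^{zp(x)\,d/dx}a$.

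**The remaining assertions.** The subalgebra of a nonlocal vertex algebra generated by a subset $S$ is spanned by the vectors $a^{(1)}_{m_1}\cdots a^{(r)}_{m_r}\mathbf 1$ with $a^{(i)}\in S$ [L1, Proposition 2.10]. This identifies $\langle S\rangle$. The product of an $M$-compatible sequence is admissible by Lemma 2(a), so the sequence is formally compatible. ∎

The proof also gives the sharp form of [L1, Theorem 5.22]: *a closed subspace containing $1_W$ is a nonlocal vertex algebra if and only if all its sequences of length three are formally compatible.*

## 5. Proof of Theorem B

By Lemma 3 and Proposition 7, the condition on $G$ says that $G$ is admissible for $W=\mathbb C$.

Conditions (A1) and (A2) are preserved by evaluating at $w$ and applying $w^*$. Necessity therefore follows from Theorem A and Corollary 8.

Conversely, let $G$ be admissible. We may assume $G\ne0$. For $0\le j\le n$, let $W_j$ be the span of the coefficients of $G(t_1,\dots,t_n)$ with respect to $t_{j+1},\dots,t_n$. Then
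$$W_0=\mathbb C,\qquad W_n=\mathbb CG,\qquad W_j\subset W_{j-1}((t_j)).$$
On the external direct sum $W=\bigoplus_jW_j$, define a field by $a(x)W_0=0$ and
$$a(x)u=u(t_1,\dots,t_{j-1},x)\qquad(u\in W_j,\ j\ge1).\tag{8}$$
The product $\Pi_k=a(x_1)\cdots a(x_k)$ kills $W_j$ for $j<k$. For $j\geq k$ it acts on $W_j$ by
$$\Pi_ku=u(t_1,\dots,t_{j-k},x_1,\dots,x_k).\tag{9}$$

We show that $\Pi_k$ is admissible. Call $F\in L_k$ a *block* of $G'\in K_{r+k+s}$ if the following hold:

* $F$ kills all summands of $W$ except one, which is spanned by vectors $w_\alpha$, $\alpha\in\mathbb Z^s$;
* $Fw_\alpha$ has coefficients in $W_r$ and equals the coefficient of $y^\alpha$ in $G'(t_1,\dots,t_r,x_1,\dots,x_k,y_1,\dots,y_s)$.

By (9), $\Pi_k$ is a finite sum of blocks of $G$.

A block $F$ of an admissible $G'$ is admissible, by induction on $k$. Indeed, a multiplier that makes $G'$ regular at the gap $(x_i,x_{i+1})$ also makes $F$ regular there. Each coefficient of $\varepsilon_i^zF$ is then a block of the corresponding expansion coefficient of $G'$. This proves (A1). By Lemma 1, condition (A2) is an identity of the form (3). That identity passes from $G'$ to every $Fw_\alpha$ with the same exponent $l$.

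Hence $\{a\}$ is formally compatible, and $W$ is a module over $\langle a\rangle$. By (9), $G$ is the matrix coefficient of $\Pi_n$ from $W_n$ to $W_0$. ∎

## 6. Proof of Theorem C

Put
$$\theta(t_1,t_2,t_3)=\frac{(t_1-t_2)(t_2-t_3)t_3}{t_1^3},\qquad\Gamma=\exp\theta,$$
and define
$$G=\Gamma(x_1-x_4,\,x_2-x_4,\,x_3-x_4)=\sum_{m\ge0}\frac{\Delta^m}{m!\,(x_1-x_4)^{3m}},\tag{10}$$
where $\Delta=(x_1-x_2)(x_2-x_3)(x_3-x_4)$.

The sum converges $(x_3,x_4)$-adically in $R=\mathbb C[x_1^{\pm1},x_2][[x_3,x_4]]$. Every element of $R$ is regular at all three gaps. The partial sums of (10) lie in $\mathcal O_4$, so they are tame, and the $N$-th tail lies in $\Delta^NR$. By Lemma 4, $G$ is admissible.

Define $W$ and $a$ from $G$ as in (8). By §5, $\{a\}$ is formally compatible. Let $V=\langle a\rangle$.

In any algebra as in condition 2 of Theorem A, repeated use of (6) gives
$$\big(Y^\phi(v_1,z_1)\cdots Y^\phi(v_{k-1},z_{k-1})v_k\big)(x_k)=\varepsilon_1^{z_1}\cdots\varepsilon_{k-1}^{z_{k-1}}\big(v_1(x_1)\cdots v_k(x_k)\big).\tag{11}$$

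**Proof of (b).** We have $\Pi_4=G(x_1,\dots,x_4)\,e$, where $e\in\operatorname{End}W$ sends $G\in W_4$ to $1\in W_0$ and kills the other summands.

To compute (11) modulo $z_3^N$, we may replace (10) by its first $N$ terms. Substituting $x_i=x_4+z_i$ in these terms gives $\sum_{m<N}\theta(z_1,z_2,z_3)^m/m!$. Since $N$ is arbitrary, (b) follows. The constant term in $z_3$ shows that $e\in V$.

**Proof of (a).** The space $W_3$ is spanned by the series $(\partial_{t_1}+\partial_{t_2}+\partial_{t_3})^r\Gamma$, $r\geq 0$. Therefore
$$W_3\subset\mathbb C[t_1^{\pm1},t_2,t_3]\,\Gamma,\qquad W_2\subset\mathbb C[t_1^{\pm1},t_2].$$
By (9), $\Pi_2\in\operatorname{Hom}(W,W((x_1,x_2)))$. Since $\Gamma(x_1,x_2,x_3)=\sum_m\pi^mx_1^{-3m}/m!$, the product $\Pi_3$ has the form (5) and is tame. Hence $Y(a,z_1)a$ and $Y(a,z_1)Y(a,z_2)a$ are power series. Also $\Pi_k=0$ for $k\ge5$.

By (11) and (F4),
$$Y(a,z_1)\cdots Y(a,z_k)1_W=e^{z_k\,d/dx}\,Y(a,z_1-z_k)\cdots Y(a,z_{k-1}-z_k)a .$$
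Thus $V$ is spanned by $1_W$, $e$, and the derivatives of all orders of $a$ and of the coefficients of the two power series above.

Since $G$ is homogeneous of degree $0$, each $W_j$ is graded by total degree. Give an element of $W_j$ of degree $r$ the weight $-j-r$. Say that a field has weight $d$ if its $x^m$-coefficient raises weights by $m+d$, for every $m$.

Then $a$ has weight $1$, $e$ has weight $4$, and differentiation raises weight by one. For homogeneous $u,v\in V$, the definition of $Y$ shows that the $z^m$-coefficient of $Y(u,z)v$ has weight $\operatorname{wt}u+\operatorname{wt}v+m$. So $V$ is graded. Our spanning set has finitely many elements of each weight, and all except $1_W$ have positive weight. This proves (a).

**Proof of (c).** Consider the following property of a nonlocal vertex algebra $V'$.

> **(R)** For every $u\in V'$ there is a nonzero polynomial $h$ such that
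> $$h(z_1,z_2,z_3)\,Y(u,z_1)Y(u,z_2)Y(u,z_3)u\in V'[[z_1,z_2,z_3]].$$

This property passes to subalgebras and quotients.

Suppose that $V'\subset\mathcal E(W')$ is generated by a quasi-compatible set. By Li's theorem in §1.2, $V'$ is itself quasi-compatible. Hence, for $u\in V'$, there is a multiplier $f=(x-y)^kg$ of the quasi case with
$$\prod_{i<j}f(x_i,x_j)\;u(x_1)\cdots u(x_4)\in\operatorname{Hom}(W',W'((x_1,\dots,x_4))).$$
Applying $\varepsilon_1^{z_1}\varepsilon_2^{z_2}\varepsilon_3^{z_3}$ to this series gives a power series in $z_1,z_2,z_3$. As in (4), the multiplier becomes
$$\Big(z_1z_2z_3\prod_{i<j\le3}(z_i-z_j)\Big)^k$$
times a unit of $\mathbb C((x_4))[[z_1,z_2,z_3]]$. By (11), $V'$ satisfies (R).

It remains to show that $V$ fails (R). Otherwise, by (b), $h\Gamma$ would be a power series for some polynomial $h\ne0$. Since $\Gamma$ is homogeneous of degree $0$, we may replace $h$ by one of its nonzero homogeneous components. Then $h\Gamma$ is a polynomial, so $\Gamma$ is a nonzero rational function.

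Its logarithmic derivative $\partial_{z_1}\Gamma/\Gamma$ therefore has at most a simple pole along $z_1=0$. But this logarithmic derivative equals $\partial_{z_1}\theta$, which has a pole of order four there. This contradiction proves (c). ∎
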